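\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\e}{\mathbf e}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title[KdV with Wigner--von Neumann data]{Sharp decay rate and Painlev\'e XXXIV asymptotics for the Korteweg--de Vries equation with Wigner--von Neumann initial data}
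\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Korteweg--de Vries equation with initial data that behave like $c\sin(2\omega x)/x$ at infinity, a problem raised by Matveev. For generic data of any size we find the long-time asymptotics of the radiation, uniformly across the resonant ray $x=-12\omega^2t$, where the Zakharov--Manakov amplitude is infinite. Around this ray the amplitude forms a plateau of width of order $(t\log t)^{1/2}$. For the datum $c\sin(2\omega x)/x$ its height is asymptotic to $(|c|\log t/(3\pi t))^{1/2}$. At the two ends of the plateau the first correction is given by an integral of a Painlev\'e XXXIV transcendent. The proof is a Riemann--Hilbert analysis that needs no hypothesis on the negative spectrum or on the scattering data at zero energy.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

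The Korteweg--de Vries (KdV) equation
\begin{equation}\label{kdv}
u_t-6uu_x+u_{xxx}=0,\qquad u(x,0)=u_0(x),\qquad x\in\R,
\end{equation}
is the standard model for weakly nonlinear long waves, and it was the first equation to be solved by inverse scattering.

For short-range data its long-time behavior was described by Zakharov and Manakov \cite{ZM} and by Ablowitz and Segur \cite{AS}. The steepest descent method of Deift and Zhou \cite{DZ} for Riemann--Hilbert (RH) problems was applied to it in \cite{DVZ,GT}. Along a ray $x=-12k_0^2t$ the solution is a modulated sine wave of amplitude
\begin{equation}\label{zmamp}
\sqrt{\frac{4k_0\nu_0}{3t}},\qquad \nu_0=-\frac1{2\pi}\log|T(k_0)|^2,
\end{equation}
where $T$ is the transmission coefficient of $-\partial_x^2+u_0$.

Here we consider data of Wigner--von Neumann type,
\begin{equation}\label{wvn}
u_0(x)=c_\pm\frac{\sin(2\omega x+\phi_\pm)}{x}+\OO(x^{-2}),\qquad x\to\pm\infty,
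\end{equation}
with $\omega>0$. The short-range theory fails for them in three ways. The Jost solutions blow up at $k=\omega$. The coefficient $T$ generically vanishes there \cite{HKS,Klaus}, so that \eqref{zmamp} is infinite on one ray. Finally, there may be infinitely many negative eigenvalues. The large-time behavior of the solution with $u_0=c\sin(2\omega x)/x$ was posed as an open problem by Matveev; see \cite{DGKM} and the discussion in \cite{GR}.

The closest earlier work is that of Rybkin \cite{Ryb}. For a restricted class of data, he showed that a Wigner--von Neumann resonance creates a regime with slower decay than ordinary radiation. Budylin \cite{Bud} studied a model factorization problem in which a diagonal entry of the jump vanishes at the stationary point. Kamvissis \cite{Kam} treated a related question, real spectral singularities for the focusing nonlinear Schr\"odinger equation. The recent extension of inverse scattering to summable data \cite{Ryb2} does not cover \eqref{wvn}. To our knowledge, neither the exact decay rate nor the form of the resonant wave has been found for the class \eqref{wvn}.

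We determine both, and we connect the resonant wave with the ordinary radiation on either side of it. The results are stated in the next section.

\section{Statement of results}

\begin{assumption}\label{ass}
{\rm(a)} The function $u_0$ is real, belongs to $H^s(\R)$ for all $s$, and satisfies \eqref{wvn} with $(c_+,c_-)\ne(0,0)$.

{\rm(b)} No nonzero solution of $-\psi''+u_0\psi=\omega^2\psi$ tends to zero at both $+\infty$ and $-\infty$.
\end{assumption}

By (a), problem \eqref{kdv} has a unique global solution, which depends continuously on $u_0$ in every $H^s$, $s\geq 3$ \cite{BS}. Condition (b) is automatic if one of $c_\pm$ vanishes. For $u_0=c\sin(2\omega x)/x$ it holds for all $c$ outside a discrete set; see Remark \ref{generic}. Put
\[
\gamma_\pm=\frac{|c_\pm|}{4\omega},\qquad \gamma=\gamma_++\gamma_-,\qquad \kappa=k-\omega .
\]
Let $T$ and $R$ be the transmission and right reflection coefficients of $u_0$, defined in \eqref{scat}. By Proposition \ref{res}, the functions
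\[
T_*(k)=(-i\kappa)^{-\gamma}T(k),\qquad R_*(k)=e^{i\pi\gamma_+\sgn\kappa}R(k)
\]
are continuous on $(0,\infty)$, with $T_*\ne0$ and $|R_*(\omega)|=1$. For $x<0<t$ set
\[
k_0=\sqrt{\frac{-x}{12t}},\qquad \theta(k)=kx+4k^3t,\qquad
D(k)=\exp\Big(\frac1{2\pi i}\int_{|s|>k_0}\frac{\log|T(s)|^2}{s-k}\,ds\Big).
\]
On $(0,\infty)$, $\arg(D/T)$ means the boundary value of a continuous branch in the first quadrant.

For $k_0$ near $\omega$, let $\nu,\ell$ be the unique positive solution of
\begin{equation}\label{nu}
e^{-2\pi\nu}=|T_*(k_0)|^2\big(\ell^2+(k_0-\omega)^2\big)^{\gamma},\qquad \nu=12k_0t\ell^2 .
\end{equation}
Put $z_0=(\omega-k_0)/\ell$ and $d=\min\{1,|z_0-1|,|z_0+1|\}$, and define the phase
\begin{equation}\label{Theta}
\Theta=\frac12\arg(-R_*(k_0))+\frac1\pi\int_{k_0-\ell}^{k_0+\ell}
\frac{\theta(s)+\arg(D/T)(s)-\frac\pi2\gamma_+\sgn(s-\omega)}{\sqrt{\ell^2-(s-k_0)^2}}\,ds .
\end{equation}

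\begin{definition}
Fix $\delta>0$ with $\delta<\omega<1/\delta$. Given $\epsilon_0,C>0$, we distinguish the following parts of the sector $\delta\le k_0\le1/\delta$:
\begin{itemize}
\item the resonance region {\rm I}: $|k_0-\omega|\le t^{-\epsilon_0}$;
\item the transition regions ${\rm II}_\pm$: the points of {\rm I} with $\nu^{2/3}|1\mp z_0|\le C$;
\item the Zakharov--Manakov region {\rm III}: $|k_0-\omega|\ge t^{-\epsilon_0}$.
\end{itemize}
\end{definition}

In region I, \eqref{nu} gives $\nu\asymp\log t$.

\begin{theorem}\label{main}
Under Assumption \ref{ass} there is $\epsilon_0>0$ such that, for every $C$, the following formulas hold uniformly as $t\to+\infty$.
\begin{itemize}
\item In region {\rm I},
\begin{equation}\label{asI}
u(x,t)=\sqrt{\frac{4k_0\nu}{3t}}\Big(\sin2\Theta+\OO\Big(\frac1{\nu d+\nu^{1/3}}\Big)\Big).
\end{equation}
\item In region ${\rm II}_\pm$, with $s=2\nu^{2/3}(1\mp z_0)$,
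\begin{equation}\label{asII}
u(x,t)=\sqrt{\frac{4k_0\nu}{3t}}\Big(\sin2\Theta-\frac{\cA(s;\gamma_\pm)}{\nu^{1/3}}\cos2\Theta+\OO(\nu^{-2/3})\Big).
\end{equation}
Here $\cA(s;\alpha)=a(s)-s^2/4-2\alpha\sqrt{\max(s,0)}$, with $a$ defined in Appendix \ref{app}. For $\alpha>0$, the function $v=a'-s/2$ is the pole-free solution of the Painlev\'e XXXIV equation
\begin{equation}\label{p34}
v''=4v^2+2sv+\frac{(v')^2-4\alpha^2}{2v}
\end{equation}
constructed in \cite{IKO}. For $\alpha=0$ one has $\cA=0$.
\item In region {\rm III}, with $\nu_0$ as in \eqref{zmamp},
\begin{equation}\label{asIII}
u(x,t)=\sqrt{\frac{4k_0\nu_0}{3t}}\sin\big(-16k_0^3t+\nu_0\log(48k_0t)+\varphi_0\big)+\OO(t^{-1/2-\epsilon_0}),
\end{equation}
where
\[
\varphi_0=\arg(-R(k_0))-\frac\pi4-\arg\Gamma(i\nu_0)+2\lim_{s\downarrow k_0}\big[\arg(D/T)(s)+\nu_0\log(s-k_0)\big].
\]
The leading term is zero if $R(k_0)=0$.
\end{itemize}
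\end{theorem}

\begin{corollary}\label{cor}
Under Assumption \ref{ass},
\[
\lim_{t\to+\infty}\sqrt{\frac t{\log t}}\ \sup_{\delta\le k_0\le1/\delta}|u(x,t)|=\sqrt{\frac{|c_+|+|c_-|}{6\pi}}.
\]
\end{corollary}

The limit depends only on the amplitudes of the tails. For $u_0=c\sin(2\omega x)/x$, the solution of the linearized equation is $\OO(t^{-1/2})$ in the same sector. The logarithm is therefore a nonlinear effect, and it is present for arbitrarily small $c$. Our results concern the radiation sector, which contains the resonance. We do not treat the rays with $x/t\ge0$, or data that violate (b).

The guiding idea comes from Fan, Li, Yang and Zhang \cite{FLYZ}, who studied the defocusing nonlinear Schr\"odinger equation on a finite-gap background; see also \cite{FWZ}. They resolved the collision of a saddle point with a totally reflecting band edge by a Painlev\'e XXXIV parametrix with $\alpha=-1/4$, and obtained a correction proportional to $a(s)t^{-1/3}$. Our spectrum has no band edge at $\omega$. However, almost total reflection opens an effective gap $(k_0-\ell,k_0+\ell)$ around the saddle point, and the point of total reflection $\omega$ crosses this gap as $x$ varies. Its collisions with the two edges are resolved by the same family of parametrices, with $\alpha=\gamma_\pm$, another Stokes multiplier, and $\log t$ as the large parameter.

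Several other tools are borrowed. The parametrix itself is due to Its, Kuijlaars and \"Ostensson \cite{IKO}. A $g$-function on a logarithmic scale goes back to \cite{DVZ}. The use of left and right scattering data on different parts of the axis follows \cite{GT}, and the splitting of a reflection coefficient by Weyl functions is in the spirit of \cite{GR}. As in \cite{BM}, we use the fact that the propagator of the Lax pair is entire. We combine it with the observation that the eigenfunctions of $u_0$ can themselves serve as a local parametrix. This is why no information about $k=0$ or the eigenvalues is needed.

\medskip\noindent\textbf{Outline of the paper.}
Section \ref{s3} contains the scattering theory. Section \ref{s4} reduces the problem to the construction of a parametrix near $k_0$. This is built in Section \ref{s5} for regions I and ${\rm II}_\pm$, and in Section \ref{s6} for region III. Section \ref{s7} completes the proofs. The model problems are collected in Appendix \ref{app}.

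\medskip\noindent\textbf{Notation.}
The Pauli matrices are $\sigma_j$, and $J=i\sigma_2=\smat01{-1}0$. The standard basis of $\C^2$ is $\e_1,\e_2$. We write $f^*(k)=\overline{f(\bar k)}$, $W(f,g)=fg'-f'g$ and $\langle s\rangle=(1+|s|^2)^{1/2}$. Powers are principal. The real axis is oriented to the right and circles clockwise, and the $+$ side is on the left. Constants may depend on $u_0$, $\delta$, $C$ and the small exponents fixed below, but not on $x$ or $t$.

\section{Preliminaries}\label{s3}

\subsection{The Jost functions}
For a solution of $-\psi''+u_0\psi=k^2\psi$ put
\[
Z[\psi]=\frac12\Big(\psi-\frac{\psi'}{ik},\ \psi+\frac{\psi'}{ik}\Big)^T .
\]
Then
\begin{equation}\label{sys}
Z'=\Big(-ik\sigma_3-\frac{u_0}{2ik}\mathcal N\Big)Z,\qquad \mathcal N=\mat11{-1}{-1},\qquad \mathcal N^2=0 .
\end{equation}
Let $\eta(k)=|k|^{-1}+|k-\omega|^{-1}+|k+\omega|^{-1}$. Let $u_0^{(j)}(y)=u_0(y)\chi_0(y/j)$, where $\chi_0\in C_c^\infty$ equals $1$ on $[-1,1]$.

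\begin{proposition}\label{jost}
There are solutions $\psi_\pm$, analytic in $\Im k>0$ and continuous up to $\R\setminus\{0,\pm\omega\}$, and a constant $C_1$, such that the following holds for $y\ge Y\ge\max\{1,C_1\eta\}$.
\begin{itemize}
\item[(a)] $Z[\psi_+](y)=e^{iky}(\e_2+\OO(\eta/y))$ and $Z[\psi_-](-y)=e^{iky}(\e_1+\OO(\eta/y))$.
\item[(b)] If $Z[\psi](Y)=e^{-ikY}(\e_1+\OO(\eta/Y))$, then $Z[\psi](y)=e^{-iky}(\e_1+\OO(\eta/Y))$. The same holds for $Z[\psi](-Y)$ and $Z[\psi](-y)$ with $\e_2$ in place of $\e_1$.
\end{itemize}
These estimates hold uniformly for the potentials $u_0^{(j)}$, whose Jost solutions converge to $\psi_\pm$ locally uniformly in $k\ne0,\pm\omega$.
\end{proposition}

\begin{proof}
It suffices to consider $y\geq1$. We use a Harris--Lutz transformation \cite{HL}. Let $Q=Q_+e^{2i\omega y}+Q_-e^{-2i\omega y}$ solve
\[
Q'+ik[\sigma_3,Q]=-\frac{c_+}{2ik}\sin(2\omega y+\phi_+)\,\mathcal N .
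\]
Solving entry by entry requires division only by $\omega$ and $\omega\pm k$, so $Q=\OO(\eta)$. Near $k=0$, $Q$ is a multiple of $\mathcal N$ plus $\OO(1)$. Hence $\mathcal NQ/k=\OO(\eta)$ for all $k$, and the substitution $Z=(I+Q/y)\tilde Z$ gives
\[
\tilde Z'=\big(-ik\sigma_3+\OO(\eta y^{-2})\big)\tilde Z .
\]
For $\Im k\ge0$, the unperturbed flow of $e^{-iky}\tilde Z$ is bounded backward in $y$, and that of $e^{iky}\tilde Z$ is bounded forward. Volterra iteration from $+\infty$ gives (a), with the stated analyticity and continuity. Gronwall's inequality gives (b).

For $u_0^{(j)}$, replace $1/y$ by $\chi_0(y/j)/y$, whose derivative is $\OO(y^{-2})$ uniformly in $j$. Convergence follows by comparing the two solutions at $y=j$ and propagating backward.
\end{proof}

Put $T=2ik/W(\psi_-,\psi_+)$. For real $k\ne0,\pm\omega$ the usual Wronskian computations give
\begin{equation}\label{scat}
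T\psi_-=\overline{\psi_+}+R\psi_+,\qquad T\psi_+=\overline{\psi_-}+L\psi_-,\qquad |R|^2+|T|^2=1,\qquad L=-\overline RT/\overline T .
\end{equation}
The poles of $T$ in $\Im k>0$ lie on a bounded part of the imaginary axis.

\subsection{The scattering data}
Part (a) below is a version of results in \cite{HKS,Klaus}. We prove it because we need a power remainder.

\begin{proposition}\label{res}
There is $a_0\in(0,1/2]$ with the following properties.
\begin{itemize}
\item[(a)] There are independent solutions $f_\pm$ at $k=\omega$ such that, as $\kappa\to0$ with $\Im\kappa\ge0$,
\[
(-i\kappa)^{\gamma_\pm}Z[\psi_\pm](0)=Z[f_\pm](0)+\OO(|\kappa|^{a_0}).
\]
\item[(b)] $T=1+\OO(1/k)$ and $R=\OO(1/k)$ at infinity, and $k^nR\in L^2(\R)$ for all $n\geq0$.
\item[(c)] $|T|\asymp\min\{1,|\kappa|\}^\gamma$ for $\Re k\ge\delta/4$, $\Im k\ge0$. The functions $T_*$ and $R_*$ are locally $a_0$-H\"older continuous on $(0,\infty)$, and $|R_*(\omega)|=1$.
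\end{itemize}
\end{proposition}

\begin{proof}
(a) We treat $\psi_+$. Shifting $\phi_+$ by $\pi$ if necessary, assume $c_+\ge0$, and write $\alpha=\gamma_+$. Omit from $Q$ the two terms with divisor $\kappa$, and put $Z=(I+Q/y)e^{-i(\omega y+\phi_+/2)\sigma_3}X$. For $y$ larger than a constant,
\begin{equation}\label{dirac}
X'=\Big(-i\kappa\sigma_3-\frac\alpha y\sigma_1+\OO\Big(\frac1{y^2}+\frac{|\kappa|}y\Big)\Big)X .
\end{equation}
Without the remainder, this system is solved by $X_\alpha(-i\kappa y)$, where
\begin{equation}\label{Xa}
X_\alpha(\xi)=\sqrt{\frac\xi{2\pi}}\begin{pmatrix}K_{\alpha+1/2}(\xi)-K_{\alpha-1/2}(\xi)\\K_{\alpha+1/2}(\xi)+K_{\alpha-1/2}(\xi)\end{pmatrix}
\end{equation}
and $K_{\alpha\pm1/2}$ are modified Bessel functions. At infinity $X_\alpha=e^{-\xi}(\e_2+\OO(1/\xi))$. At zero $X_\alpha=\xi^{-\alpha}(\mathbf v+\OO(|\xi|^{a_1}))$ for some $a_1>0$. Here $\mathbf v$ is a positive multiple of $(1,1)^T$ if $\alpha>0$, and $\mathbf v=\e_2$ if $\alpha=0$.

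Let $\varrho(y)=\min\{1,|\kappa|y\}^{-\alpha}$. The unperturbed flow of $e^{-i\kappa y}X$ from $y'$ back to $y$ has norm $\lesssim\varrho(y)/\varrho(y')$. This follows from Gronwall's inequality where $|\kappa|y\lesssim1$, and from the transformation used in Proposition \ref{jost} beyond that range. Start at $y=|\kappa|^{-2}$, where Proposition \ref{jost}(a) applies. Duhamel's formula gives
\[
e^{i\phi_+/2}X(y)=X_\alpha(-i\kappa y)+\OO\big(\varrho(y)|\kappa|^{1/2}\big)\qquad\text{at }y=|\kappa|^{-1/2}.
\]

At $\kappa=0$, Volterra iteration gives a solution $y^{-\alpha}(\mathbf v+\OO(1/y))$ of \eqref{dirac}, and the backward flow has norm $\lesssim(y'/y)^\alpha$. Multiplied by $e^{-i\phi_+/2}$, this solution defines $f_+$. The coefficients of \eqref{dirac} at $\kappa$ and at $0$ differ by $\OO(\kappa)$. A second use of Duhamel's formula, on $y\le|\kappa|^{-1/2}$, proves the expansion.

If $c_\pm\ne0$, then $f_\pm$ is a multiple of a real solution and tends to zero at $\pm\infty$. If $c_\pm=0$, it is not a multiple of a real solution. So Assumption \ref{ass} implies $W(f_-,f_+)\ne0$.

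(b) The first two claims follow from Proposition \ref{jost}(a) at $y=1$ and from \eqref{sys} on $[-1,1]$. They hold uniformly for $u_0^{(j)}$. The trace formulas \cite{ZF} and the Lieb--Thirring inequality bound $\int k^{2n}\log|T^{(j)}|^{-2}dk$, $n\geq1$, in terms of Sobolev norms of $u_0^{(j)}$. Since $|R|^2\le\log|T|^{-2}$, Fatou's lemma gives the last claim.

(c) Away from $\omega$, $T$ is continuous and nonzero in the stated region. So the bound on $|T|$ follows from (a) and (b). Since $R=-W(\psi_-,\overline{\psi_+})/W(\psi_-,\psi_+)$, part (a) also shows that $T_*$ and $R_*$ approach their limits at $\omega$ at the rate $|\kappa|^{a_0}$. As $T\to0$, we have $|R_*(\omega)|=1$.

For $k$ in a compact subset of $(0,\infty)$, all transfer matrices of \eqref{sys} are $\OO(\eta^{C_2})$ for some $C_2$. This follows from Gronwall's inequality on $|y|\le C_1\eta$ and from Proposition \ref{jost} outside. Compare the solutions at $k$ and $k'$ by Duhamel's formula, starting from $|y|=|k-k'|^{-1/2}$. Since $|W(\psi_-,\psi_+)|\ge2k$, we get
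\[
|T(k)-T(k')|+|R(k)-R(k')|\lesssim\eta^{C_3}|k-k'|^{1/2}\qquad\text{for }|k-k'|\le c\eta^{-2}.
\]
Use this bound when $|k-k'|$ is below a high power of $|\kappa|$, and the rate $|\kappa|^{a_0}$ otherwise. H\"older continuity follows after decreasing $a_0$.
\end{proof}

\begin{remark}\label{generic}\rm
Let $u_0=c\sin(2\omega x)/x$. Since $u_0$ is even, condition (b) fails exactly when $f_+(0)f_+'(0)=0$. The Volterra series shows that $f_+$ is real analytic in $c$ on each half-line $\pm c>0$. Write $(f_+,f_+'/\omega)$ as a multiple of $(\sin(\omega x+\vartheta),\cos(\omega x+\vartheta))$. For small $c$ the same series gives $\vartheta=\vartheta_\infty+\OO(c/\langle x\rangle)$, where $\vartheta_\infty=\pi/2$ for $c>0$ and $\vartheta_\infty=0$ for $c<0$. Integrating $\vartheta'=-\omega^{-1}u_0\sin^2(\omega x+\vartheta)$, we find
\[
\vartheta(0)-\vartheta_\infty=\frac c\omega\Big(\frac\pi4+\frac\pi8\sgn c\Big)+\OO(c^2).
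\]
Thus (b) holds for small $c\neq0$, and by analyticity for all $c$ outside a discrete set.
\end{remark}

\subsection{The vector RH problem}
Extend $\psi_\pm$ to $t>0$ by the second Lax equation $\psi_t=(2u+4k^2)\psi_x-u_x\psi$. The propagator of $(\psi,\psi_x)^T$ between any two points of the $(x,t)$-plane is a real entire function of $k^2$ with determinant one. In particular, \eqref{scat} holds for all $t$ with the same $T,R,L$. For $\Im k>0$ define
\[
G=e^{i\theta}D/T,\qquad \mathbf Z(k;x,t)=\big(Z[D\psi_-],\,Z[T\psi_+/D]\big),\qquad m=(1,1)\,\mathbf Z\,e^{i\theta\sigma_3}.
\]
Thus $m=(T\psi_-,\psi_+)G^{\sigma_3}$. For $\Im k<0$ put $\mathbf Z=\sigma_1\mathbf Z^*\sigma_1$ and $m=m^*\sigma_1$. Then $m(-k)=m(k)\sigma_1$, and the jump of $m$ on $\R$ is determined by \eqref{scat}. When we write $\mathbf Z(k;x',0)$, the function $D$ is kept fixed.

\begin{proposition}\label{rhp}
Fix $x<0<t$, and let $K_0>1/\delta$ be a large constant.
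\begin{itemize}
\item[(a)] For each $x'$, the row $(1,1)\mathbf Z(k;x,t)\mathbf Z(k;x',0)^{-1}$ is entire in $k$.
\item[(b)] In $|k|>K_0$, $m-(1,1)$ is the Cauchy integral of an $L^2$ function supported on the circle $|k|=K_0$ and the real axis.
\item[(c)] $m_1m_2=1+u(x,t)/(2k^2)+o(k^{-2})$ as $k\to i\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
In both half-planes, the row in (a) is the first row of the propagator times $\smat11{-ik}{ik}$. This proves (a).

Let $\hat m^{(j)}$ be the vector $(T\psi_-e^{i\theta},\psi_+e^{-i\theta})$ for the datum $u_0^{(j)}$, reflected as above. By the short-range theory \cite{GT}, it tends to $(1,1)$ at infinity, has no poles in $|k|\ge K_0$, and has jump $I+\OO(|R^{(j)}|)$. By Proposition \ref{jost} and continuous dependence for \eqref{kdv}, it converges locally uniformly in $|k|\ge K_0$, up to the real axis. Since $|R^{(j)}|\lesssim1/|k|$, Cauchy's formula bounds the norm $N_j$ of $\hat m^{(j)}_--(1,1)$ in $L^2(\R\setminus[-K_0,K_0])$ by
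\[
N_j\le C(x,t,K_0)+\OO(K_0^{-1})N_j .
\]
So $N_j$ is bounded, and the Cauchy representation passes to the limit. Multiplication by $(D/T)^{\sigma_3}$ preserves it, which proves (b).

The product $\hat m^{(j)}_1\hat m^{(j)}_2$ is $-2ik$ times the diagonal Green function at time $t$. This identity also passes to the limit. Part (c) is then the resolvent expansion for a bounded continuous potential.
\end{proof}

\section{Reduction to a neighborhood of the saddle point}\label{s4}

Fix a small $\epsilon>0$. Choose $r\in\{t^{-1/2+\epsilon},4t^{-1/2+\epsilon}\}$ so that $|k_0-\omega|\notin(r/2,2r)$. Put
\[
U=\{|k-k_0|<r\},\qquad Y=c_1tr,
\]
where $c_1>0$ is a small constant. Around each $p\in\{0,\pm\omega\}$ outside $U\cup(-U)$, draw a disk $U_p$ of radius $t^{-1/2-\epsilon/2}$. Let $\mathcal X$ be the set of $k$ outside the disks $U_p$ with $|k\pm k_0|\ge3r/4$. On $\mathcal X$ we have $\eta/Y\lesssim t^{-\epsilon/2}$.

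\subsection{First transformation}
Let $\Omega_-$ be the triangle with vertices $\pm k_0$ and $iK_0$. It contains all poles of $T$. Let $\Omega_+$ be the sector $0<\arg(k-k_0)<\pi/6$ together with its mirror image in the imaginary axis. Put $\Delta=D$ in $\Omega_-$ and $\Delta=D/T$ in $\Omega_+$.

The harmonic function $\log|\Delta|$ vanishes on the real part of $\partial\Omega_\pm$. By Proposition \ref{res}(c) it is bounded, apart from at most logarithmic growth at $\pm\omega$. So it extends by odd reflection, and its singularities inside these intervals are removable. The interior gradient estimate gives the first bound in
\begin{equation}\label{sign}
\big|\log|\Delta|\big|\lesssim\frac{\log t}r\Im k,\qquad \pm\Im\theta\ge3Y\Im k,\qquad k\in\Omega_\pm\cap\mathcal X .
\end{equation}
The second follows, for small $c_1$, from $\Im\theta=t\Im k\,\big(12((\Re k)^2-k_0^2)-4(\Im k)^2\big)$.

In place of analytic continuations of $R$ and $L$ we use
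\[
\rho_\pm(k)=\frac{T\psi_\mp}{\psi_\pm}\Big|_{(x,t)=(\pm Y,0)}-e^{-2ikY}.
\]
By \eqref{scat} and Proposition \ref{jost}(a),
\begin{equation}\label{rem}
|R-\rho_+|+|L-\rho_-|\lesssim\eta/Y\qquad\text{on }\R\cap\mathcal X .
\end{equation}

We also have $T\psi_-\psi_+=2ik/(\psi_+'/\psi_+-\psi_-'/\psi_-)$. In the first quadrant both $\psi_+'/\psi_+$ and $-\psi_-'/\psi_-$ have nonnegative imaginary part, and at $\pm Y$ one of them is $ik(1+o(1))$. Hence $T\psi_-\psi_+$ is bounded at $\pm Y$ when $|\Re k|\gtrsim|k|$. Being $-2ik$ times the Green function, it is also bounded near $iK_0$. Therefore
\begin{equation}\label{rhob}
|\rho_\pm|\lesssim e^{2Y\Im k}
\end{equation}
on these parts of $\mathcal X$, and in particular on $\partial\Omega_\pm\cap\mathcal X$.

To gain decay at infinity, let $K=t^{\epsilon/2}$, fix an integer $\mu>2/\epsilon$, and put
\[
b(k)=\Big(1-\Big(\frac k{k+iK}\Big)^\mu\Big)^\mu .
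\]
For $\Im k\ge0$ we have $|1-b|\lesssim\min\{1,|k|/K\}^\mu$ and $|b|\lesssim\min\{1,K/|k|\}^\mu$. Define
\[
P^{out}=\mat1{\rho_-\Delta^{-2}e^{-2i\theta}}01\ \text{ in }\Omega_-,\qquad
P^{out}=\mat10{b\rho_+\Delta^2e^{2i\theta}}1\ \text{ in }\Omega_+ .
\]
Put $P^{out}=I$ in the rest of the upper half-plane, and $P^{out}=\sigma_1(P^{out})^*\sigma_1$ in the lower one.

Outside $\pm U$ and the disks $U_p$, set $E=m(P^{out})^{-1}$. In $\Omega_-$ this gives
\[
E=(D\psi_-e^{i\theta},\,D^{-1}\phi\,e^{-i\theta}),\qquad \phi=T\psi_+-\rho_-\psi_- .
\]
The solution $\phi$ is determined by $W(\psi_-,\phi)=2ik$ and by $\phi=e^{-2ikY}\psi_-$ at $(-Y,0)$. It therefore has no poles in $\mathcal X$, and
\begin{equation}\label{phi}
Z[\phi](-Y,0)=e^{-ikY}(\e_2+\OO(\eta/Y)).
\end{equation}

\subsection{Local parametrices at $0$ and $\pm\omega$}
Let $x_p=\theta'(p)=12t(p^2-k_0^2)$. Then $x_p\le-Y$ if $|p|<k_0$, and $x_p\ge Y$ if $|p|>k_0$. The reflected function $\Delta$ is analytic in $U_p$, and $|\Delta|\asymp1$ there by \eqref{sign}. In $U_p$ define
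\[
P_p=\Delta^{-\sigma_3}e^{-i(\theta(p)-px_p)\sigma_3}\,\mathbf Z(k;x_p,0)\,e^{i\theta\sigma_3},\qquad E=mP_p^{-1}.
\]
By Proposition \ref{rhp}(a), $E$ is analytic in $U_p$, whatever singularities $m$ has there.

Suppose $|p|<k_0$. By \eqref{phi} and Proposition \ref{jost}, on the upper half of $\partial U_p$ we have
\[
\mathbf Z(k;x_p,0)=\big(I+\OO(t^{-\epsilon/2})\big)e^{-ikx_p\sigma_3}\mat1{\rho_-}01D^{\sigma_3}.
\]
Moreover $\theta(k)-\theta(p)-x_p(k-p)=\OO(t^{-\epsilon})$. Hence
\begin{equation}\label{matchp}
P_p(P^{out})^{-1}=I+\OO(t^{-\epsilon/2})\qquad\text{on }\partial U_p .
\end{equation}
If $|p|>k_0$, the same argument applies with $T\psi_--\rho_+\psi_+$ in place of $\phi$. The factor $b$ adds only $\OO(1/t)$, by \eqref{sign} and \eqref{rhob}.

\subsection{The small norm RH problem}
Call a matrix function $\Lambda=\sigma_1\Lambda^*\sigma_1$ a \emph{lens factor} if it has the following form in the upper half of the annulus $3r/4\le|k-k_0|\le5r/4$. It equals $I$ outside two sectors adjacent to the real axis, of opening between $\pi/8$ and $\pi/4$. In each sector it is unipotent and triangular like $P^{out}$, with an analytic entry of size $\OO(e^{-cY\Im k})$. On the real axis this entry equals, up to $\OO(t^{-\epsilon})$, $R\Delta^2e^{2i\theta}$ on the right and $L\Delta^{-2}e^{-2i\theta}$ on the left.

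\begin{proposition}\label{red}
Let $P$ be analytic in $U\setminus\R$ with $\det P=1$. Suppose that $mP^{-1}$ is bounded and has jump $I+\OO(t^{-3\epsilon/2})$ on $U\cap\R$. Suppose also that
\begin{equation}\label{matchU}
P=\Big(I+\frac B{k-k_0}+\OO(t^{-3\epsilon/2})\Big)\Lambda\qquad\text{on }\partial U,
\end{equation}
where $\Lambda$ is a lens factor and $B=\OO(t^{-1/2}\log^2t)$ does not depend on $k$. Then
\[
u(x,t)=4k_0(B_{12}+B_{21})+\OO(t^{-1/2-\epsilon/2}).
\]
\end{proposition}

\begin{proof}
Put $E=mP^{-1}$ in $U$ and $E(k)=E(-k)\sigma_1$ in $-U$. Then $E$ is piecewise analytic and locally bounded. Write its jump as $I+\Xi$. Call a part of $\Xi$ \emph{negligible} if it is $o(1)$ in $L^\infty$ and
\[
\|\langle s\rangle\Xi\|_{L^1}+\|\langle s\rangle\Xi\|_{L^2}^2\lesssim t^{-1/2-\epsilon/2}.
\]

On the nonreal sides of $\Omega_\pm$, \eqref{sign} and \eqref{rhob} give $\Xi=\OO(e^{-2Y|\Im k|})$, and there $Y|\Im k|\gtrsim t^{2\epsilon}$. On the real axis outside the disks, \eqref{scat} gives $\Xi=\OO(|L-\rho_-|)$ for $|k|<k_0$ and $\Xi=\OO(|R-b\rho_+|)$ for $|k|>k_0$. Write $R-b\rho_+=(1-b)R+b(R-\rho_+)$. By \eqref{rem} and Proposition \ref{res}(b), these real parts are $\OO(t^{-\epsilon/2})$ in $L^\infty$, and the weighted quantity above is $\OO((K+\log t)/Y)$. All these parts are negligible. So are those on $\partial U_p$, by \eqref{matchp}, and those on the diameters of $\pm U$.

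On $\partial U$ the jump is $P(P^{out})^{-1}$. Consider the upper half-disks of radius $r/4$ centered at $k_0\pm r$. In each, the difference between the entries of $\Lambda$ and $P^{out}$ is bounded and analytic, and it is $\OO(t^{-\epsilon})$ on the diameter. By the two-constants theorem it is $o(1)$ in the concentric half-disk of radius $r/8$. On all of $\partial U$, both matrices are $I+\OO(e^{-cY|\Im k|})$. Hence $\Lambda(P^{out})^{-1}-I$ is negligible, and $\Xi=B/(k-k_0)$ on $\partial U$ up to a negligible part. The circle $\partial(-U)$ is symmetric.

The contour consists of a bounded number of segments, rays and circles, so its Cauchy operators are uniformly bounded on $L^2$. By Proposition \ref{rhp}(b),
\[
E(k)=(1,1)+\frac1{2\pi i}\int\frac{E_-\Xi}{s-k}\,ds .
\]
Since $\|\Xi\|_{L^\infty}=o(1)$, it follows that $\|E_--(1,1)\|_{L^2}\lesssim\|\Xi\|_{L^2}$. Now $E=m$ near $i\infty$, and $\operatorname{tr}\Xi=-\det\Xi$. Expanding $E_1E_2$ and using Proposition \ref{rhp}(c), we obtain
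\[
u=-\frac1{\pi i}\int s\,(\Xi_{12}+\Xi_{21})\,ds+\OO\big(\|\langle s\rangle\Xi\|_{L^2}^2+\|\Xi\|_{L^1}^2\big).
\]
The remainder is $\OO(t^{-1/2-\epsilon/2})$, because $|B|^2/r\lesssim t^{-1/2-\epsilon}\log^4t$. Each of the two circles contributes $2k_0(B_{12}+B_{21})$.
\end{proof}

\section{Asymptotic analysis in the resonance and transition regions}\label{s5}

In this section $\epsilon_0\in(0,1/4)$ is arbitrary, $(x,t)$ lies in region I, and $\epsilon$ is small in terms of $\epsilon_0$, $a_0$ and $\gamma_\pm$. We use the variable $z=(k-k_0)/\ell$, in which the resonance is at $z_0$.

\subsection{First transformation}
For real $z$ put
\[
p_\pm=\Big(\frac{|z-z_0|}{\langle z_0\rangle}\Big)^{2\gamma_\pm},\qquad w_\pm=e^{-\pi\nu}p_\pm .
\]
Continue these functions analytically to each side of the line $\Re z=z_0$. For $\Im z>0$ let
\[
n=e^{\frac i2\arg(-R_*(k_0))-\frac{\pi\nu}2}\Big(\frac{-i(z-z_0)}{\langle z_0\rangle}\Big)^{\gamma_+},\qquad F=nG .
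\]
Thus $|n|^2=w_+$ on $\R$, and $\Theta$ is the mean of $\arg F$ over $(-1,1)$ with respect to the arcsine law.

Define $m^{(1)}=mF^{-\sigma_3}$ above the real axis and $m^{(1)}=mJ(F^*)^{-\sigma_3}$ below it. Above the axis $m^{(1)}=(T\psi_-/n,\,n\psi_+)$, so $m^{(1)}$ is bounded in $U$ by Proposition \ref{res}(a). By \eqref{scat}, its jump is
\begin{equation}\label{V}
V=\mat\tau{-w_+}{|T|^2/w_+}{\bar\tau},\qquad \tau=-R\bar n/n .
\end{equation}
Proposition \ref{res}(c) and \eqref{nu} give
\begin{equation}\label{freeze}
\tau=1+\OO(r^{a_0}+e^{-2\pi\nu}),\qquad |T|^2/w_+=w_-\big(1+\OO(r^{a_0})\big)\qquad\text{on }U\cap\R .
\end{equation}
Fix a smooth function $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1/2,\infty)$. We shall construct a locally bounded matrix $\Psi$, analytic in $\C\setminus\R$, with jump
\[
V_0(z)=\mat1{-\chi(z)w_+}{\chi(-z)w_-}1 .
\]
The map $\Psi(z)\mapsto\sigma_3\Psi(-z)\sigma_1$ exchanges $\gamma_+$ with $\gamma_-$ and $z_0$ with $-z_0$. It also preserves the form of the global parametrix below. We therefore describe the estimates and local parametrices only for $\Re z\ge0$.

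\subsection{Global parametrix}
Call $(-1,1)$ the gap and the two complementary half-lines the bands. Let $\varpi=\frac12\log p_+$ on $(0,\infty)$ and $\varpi=-\frac12\log p_-$ on $(-\infty,0)$. Off the bands define
\[
g(z)=-2\int_0^z\sqrt{1-\xi^2}\,d\xi,\qquad
S(z)=\frac{\sqrt{1-z^2}}\pi\int_{|\xi|>1}\frac{\varpi(\xi)\sgn\xi}{\sqrt{\xi^2-1}}\frac{d\xi}{\xi-z},\qquad \cF=e^{\nu g+S}.
\]
The function $\Re S$ solves the Dirichlet problem with data $\varpi$ on the bands, and $g(\pm1)=\mp\pi/2$. Hence $\cF>0$ on the gap, $\cF_+\cF_-=w_+$ on the right band, and $\cF_+\cF_-=1/w_-$ on the left band.

Let $\beta=((z-1)/(z+1))^{1/4}$. Put $N=\beta^{\sigma_2}$ for $\Im z>0$ and $N=\beta^{\sigma_2}J$ for $\Im z<0$. Then $N$ is analytic across the gap, and $N_+=N_-J^{-1}$ on the bands. For $\pm\Im z>0$ let
\[
\Lambda_0=\mat10{\mp1/w_+}1\ \text{ if }|\arg(z-1)|<\frac\pi6,\qquad
\Lambda_0=\mat1{\pm1/w_-}01\ \text{ if }|\arg(-z-1)|<\frac\pi6,
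\]
and let $\Lambda_0=I$ elsewhere. Set
\[
\Psi^{glo}=N\cF^{-\sigma_3}\Lambda_0 .
\]
This matrix has exactly the jump $V_0$ on the bands, because
\[
\mat1{-w}01=\mat10{-1/w}1\mat0{-w}{1/w}0\mat10{-1/w}1 .
\]

We need bounds that are uniform in $z_0$. Put
\begin{equation}\label{Pi}
\Pi_\alpha(\zeta;s)=(\zeta-s)^\alpha\ \text{ for }s\le0,\qquad \Pi_\alpha(\zeta;s)=(\sqrt\zeta+\sqrt s)^{2\alpha}\ \text{ for }s>0,
\end{equation}
and $\Pi=\langle z_0\rangle^{-\gamma_+}\Pi_{\gamma_+}(1-z;1-z_0)$. Then $|\Pi|^2=p_+$ on the right band, $|\Pi|^2\asymp|p_+|$ in the right sector, and $p_+\le\Pi^2$ on $[0,1]$. The harmonic function $\log|e^S/\Pi|$ vanishes on the right band. On the left band it is $\OO(\log(2+|\xi|)+\log^+|\xi-z_0|^{-1})$. So it is $\OO(\log(2+|z|))$ for $\Re z\ge0$, and the gradient estimate gives
\begin{equation}\label{Sb}
\big|\log|e^S/\Pi|\big|\lesssim1+|\Im z|,\qquad \Re z\ge0 .
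\end{equation}
Integrating $g'$, we conclude that for large $\nu$
\begin{equation}\label{decay}
\frac{w_+}{\cF^2}\lesssim e^{-c\nu(1-z)^{3/2}}\ \text{ on }[0,1],\qquad
\Big|\frac{\cF^2}{w_+}\Big|\lesssim e^{-c\nu|\Im z||z^2-1|^{1/2}}\ \text{ in the right sector}.
\end{equation}

The next proposition relates $\cF$ to the scattering data.

\begin{proposition}\label{FF}
There is a function $h=h^*$, analytic outside $[-1,1]$, such that
\[
F=\cF e^{ih}\big(1+\OO(t^{-a_0/4})\big)\qquad\text{for }|k-k_0|\le2r,\ \Im k\ge0 .
\]
For $|z|\ge2$ one has $h=\Theta+h_1/z+\OO(\nu/z^2)$, with $h_1=\OO(\nu)$.
\end{proposition}

\begin{proof}
Let $S_0$ be analytic in $\Im z>0$, with real part the Poisson integral of $\varpi$. Put
\[
\log F_0=i\nu z^2-i\nu\log(-iz)+S_0 .
\]
Then $|F_0|^2=w_+$ for $z>0$ and $|F_0|^2=1/w_-$ for $z<0$. Since $\theta=\theta(k_0)+\nu z^2+4t(k-k_0)^3$, consider
\[
\log(F/F_0)-4it(k-k_0)^3
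\]
in the upper half-disk of radius $\delta/2$ about $k_0$. On the diameter its real part is $0$ for $k>k_0$ and $\log|T_*(k_0)/T_*(k)|$ for $k<k_0$. These values are H\"older continuous. In the half-disk the real part is $\OO(\log t)$, since a logarithmic singularity at $\omega$ is excluded by the maximum principle. By Privalov's theorem, the function has H\"older seminorm $\OO(\log t)$ near $k_0$. Thus, for a real constant $\theta_1$,
\[
F=e^{i\theta_1}F_0\big(1+\OO(r^{a_0}\log t+tr^3)\big).
\]

The function $h=\theta_1-i\log(F_0/\cF)$ is real on the bands and is $o(z)$ at infinity. By reflection it is analytic in the extended plane minus $[-1,1]$. On the gap $\Im h=\log|\cF/F_0|$, which has $L^1$ norm $\OO(\nu)$. This gives the expansion at infinity. Finally, $h(\infty)$ is the arcsine mean of $\Re h=\theta_1+\arg F_0$ over the gap. It therefore equals $\Theta+\OO(t^{-a_0/4})$ modulo $2\pi$, and we adjust $h$ by a constant.
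\end{proof}

\subsection{Local parametrices}
We use the matrices $\mathcal P$ and $\mathcal B$ of Appendix \ref{app}. Near $z=1$ define a conformal map by
\[
\tfrac23\zeta^{3/2}=\nu(g+\pi/2),\qquad \zeta=2\nu^{2/3}(1-z)\big(1+\OO(1-z)\big).
\]
It reverses the orientation of the real axis. Below, $c_2>0$ is a small constant.

\smallskip\noindent\textbf{Case 1: the resonance collides with the edge.}
Suppose $\nu^{2/3}|1-z_0|\le C$. In $|z-1|<c_2$ put $\alpha=\gamma_+$ and $s=\zeta(z_0)$. Let $q$ be the analytic function that equals $(|\zeta-s|^{2\alpha}/w_+)^{1/2}$ on the real axis. Define $\sigma$ by
\[
\cF=e^{\frac23\zeta^{3/2}}\,\Pi_\alpha(\zeta;s)\,q^{-1}e^\sigma .
\]
It is real on the gap and imaginary on the band, and $\Re\sigma$ is bounded by \eqref{Sb}. So $\sigma$ is $\sqrt{1-z}$ times a uniformly bounded analytic function. With $Q_0=2^{-1/2}\smat1ii1$, set
\begin{equation}\label{loc}
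\Psi^{loc}=H\,\mathcal P(\zeta;s,\alpha)\,q^{\sigma_3},\qquad H=Ne^{-\sigma\sigma_3}Q_0^{-1}\zeta^{\sigma_3/4}.
\end{equation}
The matrix $H$ has no jump and has at most a singularity of order $1/2$. It is therefore analytic, and $\Psi^{loc}$ has the jump $V_0$. Moreover $H\nu^{-\sigma_3/6}$ is bounded. By \eqref{Pas}, on the boundary circle
\begin{equation}\label{m1}
\Psi^{loc}(\Psi^{glo})^{-1}=I+\frac{i\cA(s;\alpha)}\zeta H\mat0100H^{-1}+\OO(\nu^{-2/3}).
\end{equation}
Letting $z\uparrow1$ in \eqref{loc}, we find that the first column of $H(1)$ is $\nu^{1/6}e^{-i\pi/4}(1,-i)^T$. Hence both off-diagonal entries of the residue at $z=1$ of the second term of \eqref{m1} equal
\begin{equation}\label{residue}
-\tfrac12\nu^{-1/3}\cA(s;\alpha).
\end{equation}
At $z=-1$ the reflection $z\mapsto-z$ and the conjugation by $\sigma_3$ each contribute a sign. So \eqref{residue} holds there too, with $\alpha=\gamma_-$.

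\smallskip\noindent\textbf{Case 2: an edge away from the resonance.}
If Case 1 does not apply, put $d_+=\min\{1,|z_0-1|\}$. In $|z-1|<c_2d_+$ the weight $w_+$ is analytic and nonzero. Use \eqref{loc} with $\alpha=s=0$, which is the Airy parametrix. Again $\Re\sigma$ is bounded by \eqref{Sb}, and on the boundary circle
\begin{equation}\label{m2}
\Psi^{loc}(\Psi^{glo})^{-1}=I+N\,\OO\big(\nu^{-1}d_+^{-3/2}\big)\,N^{-1}.
\end{equation}

\smallskip\noindent\textbf{Case 3: the resonance inside a band.}
Suppose $z_0>1$ and Case 1 does not apply. In $|z-z_0|<c_2d$ let $\alpha=\gamma_+$, let $\zeta$ be the continuation of $-i\nu(g_+(z)-g_+(z_0))$, and let $q$ be the continuation of $(|\zeta|^{2\alpha}/w_+)^{1/2}$. Above the axis,
\[
\cF=e^{i\zeta}(-i\zeta)^\alpha q^{-1}e^{i\varphi},
\]
where $\varphi=\varphi^*$ is analytic in the disk and $\Im\varphi$ is bounded by \eqref{Sb}. The matrix $\Psi^{loc}=\beta^{\sigma_2}e^{-i\varphi\sigma_3}\mathcal B(\zeta;\alpha)q^{\sigma_3}$ has the jump $V_0$. By \eqref{Bas}, on the boundary circle
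\begin{equation}\label{m3}
\Psi^{loc}(\Psi^{glo})^{-1}=I+N\,\OO\big(\nu^{-1}d^{-3/2}z_0^{-1}\big)\,N^{-1}.
\end{equation}
By \eqref{decay}, no disk is needed at $z_0$ when it lies in the gap.

\subsection{The small norm RH problem}

\begin{proposition}\label{model}
For large $\nu$ and all real $z_0$ there is a matrix $\Psi$, analytic in $\C\setminus\R$, with determinant one and jump $V_0$, that has the following properties.
\begin{itemize}
\item[(a)] On $\R$, $|\Psi_\pm e^{\nu g_\pm\sigma_3}|\lesssim(\nu\langle z\rangle)^{C_4}$, where $C_4$ depends only on $\gamma_\pm$.
\item[(b)] If $|z|\ge3$ and $|z_0|\notin(|z|/2,2|z|)$, then $\Psi=(I+\cR_1/z+\OO(z^{-2}))\Psi^{glo}$.
\item[(c)] $\cR_1=\OO((\nu d+\nu^{1/3})^{-1})$. If $s=2\nu^{2/3}(1\mp z_0)$ is bounded, both off-diagonal entries of $\cR_1$ equal $-\frac12\nu^{-1/3}\cA(s;\gamma_\pm)+\OO(\nu^{-2/3})$.
\end{itemize}
\end{proposition}

\begin{proof}
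We look for $\Psi=\cR\Psi^{loc}$ in the disks and $\Psi=\cR\Psi^{glo}$ outside, with $\cR(\infty)=I$. Write the jump of $\cR$ as $I+\Upsilon$. On the circles it is given by \eqref{m1}, \eqref{m2} and \eqref{m3}. The other jumps lie outside the disks: on the gap, on the sides of the sectors, and on the part of the line $\Re z=z_0$ inside a sector. There $N^{-1}\Upsilon N$ is bounded by the right-hand sides of \eqref{decay}.

Suppose first that $\nu^{2/3}d$ is bounded. There are two disks, of fixed size, and $\Upsilon=\OO(\nu^{-1/3})$. The Neumann series gives $\cR$, and $\cR_1$ is the residue in \eqref{m1} up to $\OO(\nu^{-2/3})$. Since $\zeta(z_0)=s(1+\OO(\nu^{-2/3}))$, \eqref{residue} gives (c).

Suppose next that $\nu^{2/3}d$ exceeds a large constant, and use only Cases 2 and 3. By symmetry assume $z_0\ge0$. Conjugate by the constant matrix $N_*=\beta(1+d)^{\sigma_2}$, which has norm $\asymp d^{-1/4}$. Then $|N_*^{-1}N|^2\lesssim(\min\{1,|z-1|\}/d)^{1/2}$ on the contour. Therefore
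\[
\|N_*^{-1}\Upsilon N_*\|_{L^\infty}\lesssim\nu^{-1}d^{-3/2},\qquad
\|\langle z\rangle N_*^{-1}\Upsilon N_*\|_{L^1}\lesssim\nu^{-1}d^{-1/2}.
\]
The first norm is small, so the Neumann series again gives $\cR$. Conjugating back yields $\cR_1=\OO(1/(\nu d))$.

The solution of each small norm problem is uniformly bounded up to the contour. Indeed, off the gap the jumps are analytic, and the contours can be moved. On the gap the jump is conjugate to a triangular matrix whose entry has small scale-invariant H\"older norm. It can be removed locally by a bounded Cauchy integral. Part (a) now follows from \eqref{Sb} and the formulas for the parametrices. For (b), write
\[
\cR-I-\frac{\cR_1}z=\frac1{2\pi iz}\int\frac{\xi\,\cR_-\Upsilon}{\xi-z}\,d\xi .
\]
The circles are at distance $\gtrsim|z|$ from $z$, and the remaining jumps near $z$ are $\OO(e^{-c\nu|z|})$.
\end{proof}

We can now define the parametrix in $U$:
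\[
P=e^{-i\Theta\sigma_3}\Psi F^{\sigma_3}\ \text{ for }\Im k>0,\qquad
P=e^{-i\Theta\sigma_3}\Psi(F^*)^{\sigma_3}J^{-1}\ \text{ for }\Im k<0 .
\]
Then $mP^{-1}=m^{(1)}\Psi^{-1}e^{i\Theta\sigma_3}$ is bounded. Its jump is unitarily conjugate to $I+\Psi_-(V-V_0)\Psi_+^{-1}$. On $U\cap\R$ we have $|z|\le t^\epsilon$ and $|\Re g|\le\pi/2$. Also $\pi/2\pm\Re g\ge c$ wherever $\chi(\pm z)\ne1$. By \eqref{V}, \eqref{freeze} and Proposition \ref{model}(a), the jump is
\[
I+\OO\big(t^{C_5\epsilon}(r^{a_0}+e^{-c\nu})\big),
\]
with $C_5$ and $c$ independent of $\epsilon$. Since $\nu\gtrsim\epsilon_0\log t$, this is $I+\OO(t^{-3\epsilon/2})$ for small $\epsilon$.

On $\partial U$ we have $|z|\asymp t^\epsilon(\log t)^{-1/2}$ and $\beta^{\sigma_2}=I-\sigma_2/(2z)+\OO(z^{-2})$. Propositions \ref{FF} and \ref{model}(b) give \eqref{matchU} with
\begin{equation}\label{BI}
B=\ell\,e^{-i\Theta\sigma_3}\Big(\cR_1-\frac{\sigma_2}2+ih_1\sigma_3\Big)e^{i\Theta\sigma_3}
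\end{equation}
and with $\Lambda=F^{-\sigma_3}\Lambda_0F^{\sigma_3}$ above the axis. The entries of $\Lambda$ are $-F^2/w_+$ and $1/(w_-F^2)$. They decay as required by \eqref{decay}, and by \eqref{scat} and \eqref{freeze} they have the required values on $\R$. So $\Lambda$ is a lens factor, and Proposition \ref{red} applies.

\section{Asymptotic analysis in the Zakharov--Manakov region}\label{s6}

Here we first fix a small $\epsilon$ and then take $\epsilon_0$ much smaller. In region III we have $e^{2\pi\nu_0}\lesssim t^{2\gamma\epsilon_0}$. In $|k-k_0|\le t^{-\epsilon_0}/2$, the H\"older norms of $R$ and $\log|T|$ are $t^{\OO(\epsilon_0)}$.

Let $\zeta=\sqrt{48k_0t}\,(k-k_0)$. Apply Privalov's theorem to $\log(\zeta^{i\nu_0}D/T)$, as in Proposition \ref{FF}. For $|k-k_0|\le2r$ and $\Im k\geq0$ we get
\[
G=e^{i\theta_1}e^{i\zeta^2/4}\zeta^{-i\nu_0}\big(1+\OO(t^{-a_0/4})\big),
\]
where
\[
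\theta_1=-8k_0^3t+\frac{\nu_0}2\log(48k_0t)+\lim_{s\downarrow k_0}\big[\arg(D/T)(s)+\nu_0\log(s-k_0)\big].
\]
The row that equals $mG^{-\sigma_3}$ above the axis and $m(G^*)^{\sigma_3}$ below it is bounded in $U$. Its jump is $\smat{1-|R|^2}{-\bar R}R1$. Let $\Psi^{pc}$ be the parabolic cylinder matrix of Appendix \ref{app} with $R_0=R(k_0)$. Put $P=e^{-i\theta_1\sigma_3}\Psi^{pc}G^{\sigma_3}$ above the axis and $P=e^{-i\theta_1\sigma_3}\Psi^{pc}(G^*)^{-\sigma_3}$ below it.

The jump of $mP^{-1}$ is $I+\OO(t^{\OO(\epsilon_0)}r^{a_0})$. On $\partial U$, the remainder in \eqref{pc} is $\OO(t^{\OO(\epsilon_0)-2\epsilon})$. The triangular factors have entries $R_0G^2$ and $-\bar R_0|T(k_0)|^{-2}G^{-2}$, and they form a lens factor by \eqref{scat} and \eqref{sign}. So Proposition \ref{red} applies, with
\begin{equation}\label{BIII}
B_{21}=\overline{B_{12}}=i\sqrt{\frac{\nu_0}{48k_0t}}\;e^{i(2\theta_1+\arg R(k_0)-\pi/4-\arg\Gamma(i\nu_0))}.
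\end{equation}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{s7}

\noindent\textbf{Proof of \eqref{asIII}.}
Choose $\epsilon$ and $\epsilon_0\le\epsilon/2$ as in Section \ref{s6}, and insert \eqref{BIII} in Proposition \ref{red}.

\medskip\noindent\textbf{Proofs of \eqref{asI} and \eqref{asII}.}
Keep this $\epsilon_0$, and choose a new, smaller $\epsilon$ as in Section \ref{s5}. Proposition \ref{red} and \eqref{BI} give
\[
u=4k_0\ell\big(\sin2\Theta+(\cR_1)_{12}e^{-2i\Theta}+(\cR_1)_{21}e^{2i\Theta}\big)+\OO(t^{-1/2-\epsilon/2}).
\]
By \eqref{nu}, $4k_0\ell=\sqrt{4k_0\nu/(3t)}$. Both formulas now follow from Proposition \ref{model}(c). \qed

\medskip\noindent\textbf{Proof of Corollary \ref{cor}.}
By \eqref{nu}, $2\pi\nu\le\gamma\log t+\OO(1)$ in region I. In region III we have $2\pi\nu_0\le2\gamma\epsilon_0\log t+\OO(1)$, and $\nu_0$ is bounded when $k_0$ stays away from $\omega$. Theorem \ref{main} therefore gives
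\[
\frac{t\,u^2}{\log t}\le\frac{2\omega\gamma}{3\pi}+o(1)=\frac{|c_+|+|c_-|}{6\pi}+o(1).
\]

For the lower bound consider the interval $|k_0-\omega|\le t^{-1/2}$, where $2\pi\nu\sim\gamma\log t$. There $\Theta$ is continuous in $k_0$, and $\Theta=-8k_0^3t+\OO(\log^2t)$ by \eqref{Theta} and Proposition \ref{res}(c). The term $8k_0^3t$ varies by an amount of order $\sqrt t$. So $\sin2\Theta=1$ at some point of the interval, and \eqref{asI} gives the matching lower bound. \qed

\appendix
\section{The model parametrices}\label{app}

\noindent\textbf{The Painlev\'e XXXIV parametrix.}
We use the following result of \cite{IKO}; see also \cite[Appendix A]{FLYZ}. For $\alpha\ge0$ and $s\in\R$ there is a unique matrix $M(\zeta)$, analytic off $\R\cup e^{\pm2\pi i/3}\R_+$, with the properties below. All rays are oriented to the right.
\begin{itemize}
\item Its jumps are $\smat1101$ on $\R_+$, $J$ on $\R_-$, and $\smat10{e^{\pm2\pi i\alpha}}1$ on $e^{\pm2\pi i/3}\R_+$.
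\item At infinity, locally uniformly in $s$,
\[
M=\big(I+M_1/\zeta+\OO(\zeta^{-2})\big)\zeta^{-\sigma_3/4}Q_0\,e^{-(\frac23\zeta^{3/2}+s\zeta^{1/2})\sigma_3}.
\]
\item At zero, $M=\OO(|\zeta|^{-\alpha})$, and $M\zeta^{-\alpha\sigma_3}$ is bounded in $|\arg\zeta|<2\pi/3$.
\end{itemize}
Define $a(s)=-i(M_1)_{12}$. It is real analytic, and for $\alpha>0$ the function $a'-s/2$ solves \eqref{p34}. For $\alpha=0$, $M$ is built from Airy functions and $a=s^2/4$.

Continue $M$ from $0<\pm\arg\zeta<2\pi/3$ to the half-planes $\pm\Im\zeta>0$. Multiply it on the right by $\zeta^{-\alpha\sigma_3}$, and replace $\zeta$ by $\zeta-s$. After multiplication on the left by a constant lower unipotent matrix, we obtain a locally bounded matrix $\mathcal P(\zeta;s,\alpha)$. Its only jump is $\smat1{|\zeta-s|^{2\alpha}}01$ on $\R$, and
\begin{equation}\label{Pas}
\mathcal P=\Big(I+\frac{\mathcal P_1}\zeta+\OO(\zeta^{-2})\Big)\zeta^{-\sigma_3/4}Q_0\big(e^{\frac23\zeta^{3/2}}\Pi_\alpha(\zeta;s)\big)^{-\sigma_3}\Lambda_{\mathcal P},\qquad(\mathcal P_1)_{12}=i\cA(s;\alpha).
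\end{equation}
Here $\Lambda_{\mathcal P}=\smat10{\pm(s-\zeta)^{-2\alpha}}1$ for $\pm\Im\zeta>0$ in a sector about $\R_-$, and $\Lambda_{\mathcal P}=I$ elsewhere. Narrowing the sector changes \eqref{Pas} by exponentially small terms. The value of $(\mathcal P_1)_{12}$ follows by comparing the $(1,1)$ entries, using
\begin{gather*}
\tfrac23(\zeta-s)^{3/2}+s(\zeta-s)^{1/2}=\tfrac23\zeta^{3/2}-\tfrac14s^2\zeta^{-1/2}+\OO(\zeta^{-3/2}),\\
\Pi_\alpha(\zeta;s)(\zeta-s)^{-\alpha}=1+2\alpha\sqrt{\max(s,0)}\,\zeta^{-1/2}+\OO(\zeta^{-1}).
\end{gather*}
For $\alpha=s=0$ the first three factors in \eqref{Pas} may be replaced by $\zeta^{-\sigma_3/4}Q_0(I+\OO(\zeta^{-3/2}))$.

\medskip\noindent\textbf{The Bessel parametrix.}
This is a form of the parametrix in \cite{KV}. With $X_\alpha$ from \eqref{Xa}, let $\mathbf b=(-i\zeta)^\alpha X_\alpha(-i\zeta)$. The second column of $\mathcal B(\zeta;\alpha)$ is $\mathbf b$ for $\Im\zeta>0$ and $\sigma_1\mathbf b^*$ for $\Im\zeta<0$. The first column equals $(\sigma_1\bar{\mathbf b}-\mathbf b)/|\zeta|^{2\alpha}$ on $\R$, and it extends to an entire function by the series for $K_{\alpha\pm1/2}$. Thus $\mathcal B$ is locally bounded and has jump $\smat1{-|\zeta|^{2\alpha}}01$. The asymptotics of the Bessel functions give
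\begin{equation}\label{Bas}
\mathcal B=\big(I+\OO(\zeta^{-1})\big)J^{(1\mp1)/2}\big(e^{\pm i\zeta}(\mp i\zeta)^\alpha\big)^{-\sigma_3}\mat10{\mp(\zeta^2)^{-\alpha}}1,\qquad\pm\Im\zeta>0 .
\end{equation}

\medskip\noindent\textbf{The parabolic cylinder parametrix.}
Let $|R_0|<1$ and $2\pi\nu_0=-\log(1-|R_0|^2)$. By \cite{DZ,Its}, there is a locally bounded matrix $\Psi^{pc}$, analytic off $\R$, with jump $\smat{1-|R_0|^2}{-\bar R_0}{R_0}1$ and
\begin{equation}\label{pc}
\Psi^{pc}=\Big(I+\frac1\zeta\mat0{\bar\beta_0}{\beta_0}0+\OO(\zeta^{-2})\Big)\zeta^{i\nu_0\sigma_3}e^{-i\zeta^2\sigma_3/4}\Lambda_{pc},
\end{equation}
where $\beta_0=i\sqrt{\nu_0}\,e^{i(\arg R_0-\pi/4-\arg\Gamma(i\nu_0))}$. The factor $\Lambda_{pc}=\sigma_1\Lambda_{pc}^*\sigma_1$ equals $\smat10{R_0}1$ for $0<\arg\zeta<\pi/4$, equals $\smat1{-\bar R_0/(1-|R_0|^2)}01$ for $3\pi/4<\arg\zeta<\pi$, and equals $I$ in between.

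The bound for $\Psi^{pc}$ on $\R$ and the constant in \eqref{pc} are $\OO(e^{C_6\nu_0})$, with $C_6$ absolute. Indeed, the entries of $\Psi^{pc}\Lambda_{pc}^{-1}$ are multiples, with such coefficients, of parabolic cylinder functions $D_\lambda(\xi)$ with $\lambda\in\{\pm i\nu_0,\pm i\nu_0-1\}$ and $|\arg\xi|\le\pi/2$. For $\Re\lambda<0$,
\[
D_\lambda(\xi)=\frac{e^{-\xi^2/4}}{\Gamma(-\lambda)}\int_0^\infty e^{-\xi y-y^2/2}y^{-\lambda-1}dy .
\]
Rotate the path by $\pm\pi/8$ and expand $e^{-y^2/2}$. Both $y^{\mp i\nu_0}$ and $1/\Gamma(-\lambda)$ grow at most exponentially in $\nu_0$. The case $\Re\lambda=0$ follows from $D_{\lambda+1}=\xi D_\lambda-\lambda D_{\lambda-1}$.

\end{document}
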